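\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{main}}
\newtheorem*{thmB}{Theorem~\ref{rational}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Perfectoid invariants in dimension two]{Rationality of perfectoid Hilbert-Kunz multiplicity and perfectoid signature in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

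\begin{abstract}
Let $(R,\m)$ be a two-dimensional complete normal local domain of mixed characteristic whose residue field is algebraic over $\F_p$. We first show that every reflexive $R$-module has free reflexive pullback on a finite normal extension $S$ that is \'etale after inverting $p$. We then show that the perfectoid Hilbert-Kunz multiplicity of an $\m$-primary ideal $J$ equals $\ell_R(S/JS)/[S:R]$ for all large enough such $S$. It follows that this multiplicity and the perfectoid signature of $R$ are rational numbers.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative with identity, $p$ is a fixed prime, and $q$ denotes a power of $p$.

Let $(R,\m)$ be a $d$-dimensional Noetherian local ring of characteristic $p$ and let $J$ be an $\m$-primary ideal. Monsky \cite{Mo} proved that $\ell(R/J^{[q]})/q^d$ has a limit, the Hilbert-Kunz multiplicity of $J$. Deciding when this limit is rational has been a basic problem ever since. The principal positive result in dimension two is due to Brenner, and independently, for the irrelevant ideal, to Trivedi.

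\begin{theorem}\label{graded} \textup{(\cite{Br1}, \cite{Tr})} Let $R$ be a two-dimensional normal standard graded domain over an algebraically closed field of characteristic $p$. Then every homogeneous $R_+$-primary ideal has rational Hilbert-Kunz multiplicity.
\end{theorem}

The proof studies the Frobenius pullbacks of a syzygy bundle on a projective curve. Over a finite field, a strongly semistable bundle of degree zero has only finitely many Frobenius pullbacks, and Lange and Stuhler \cite{LS} deduced that it becomes trivial on a finite cover. Brenner \cite{Br2} used this to identify tight closure with plus closure in the graded two-dimensional case over finite fields.

Cai, Lee, Ma, Schwede and Tucker \cite{CLMST} extended Hilbert-Kunz multiplicity and F-signature to mixed characteristic. Their perfectoid Hilbert-Kunz multiplicity $e_{\perfd}(J)$ and perfectoid signature $s_{\perfd}(R)$ are normalized lengths of modules over a non-Noetherian ring, so the rationality problem arises again. The proof of Theorem~\ref{graded} does not apply, since $R$ now has neither a grading over a field nor a Frobenius map. We solve the problem for two-dimensional normal rings with residue field algebraic over $\F_p$. This includes the completed local rings at all closed points of normal arithmetic surfaces.

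The main step is a trivialization theorem. Its closest predecessor is the work of Deninger and Werner \cite{DW}. They showed that a bundle on a $p$-adic curve with strongly semistable reduction of degree zero can be trivialized modulo any given power of $p$ on a cover that is \'etale in characteristic zero. In the local setting we need no semistability hypothesis, and the trivialization is exact. We write $(-)^*$ for the dual of a module.

\begin{thmA}
Let $R$ be a two-dimensional complete normal local domain of mixed characteristic with residue field algebraic over $\F_p$, and let $M$ be a finitely generated $R$-module. Then there is a module-finite normal extension domain $S$ of $R$ such that $R[1/p]\to S[1/p]$ is \'etale and $(M\otimes_RS)^{**}$ is a free $S$-module.
\end{thmA}

In particular, every ideal of $R$ acquires finite projective dimension in such an extension. This lets us compute the perfectoid invariants in a Noetherian ring.

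\begin{thmB}
Let $(R,\m)$ be as above and let $J$ be an $\m$-primary ideal. Let $S$ be an extension as above in which $JS$ has finite projective dimension. Then
$$e_{\perfd}(J)=\frac{\ell_R(S/JS)}{[S:R]}.$$
Both $e_{\perfd}(J)$ and $s_{\perfd}(R)$ are rational numbers.
\end{thmB}

\section{Preliminary results}

We fix terminology here and state the results from the literature that are used in Section~3.

\begin{definition}
A \emph{surface ring} is a two-dimensional complete normal Noetherian local domain whose residue field is algebraic over $\F_p$. Fix an absolute integral closure $R^+$ of a surface ring $R$. A \emph{cover} of $R$ is a normal ring $S$ with $R\subseteq S\subseteq R^+$ that is module-finite over $R$. Its rank over $R$ is denoted by $[S:R]$. For $0\neq\pi\in R$, the cover is \emph{$\pi$-\'etale} if $R[1/\pi]\to S[1/\pi]$ is \'etale.
\end{definition}

A cover of a surface ring is again a surface ring, and hence is Cohen-Macaulay. Any two $\pi$-\'etale covers lie in a third.

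For a finitely generated $R$-module $M$ and a cover $S$, the $S$-module $\Hom_R(M,S)=(M\otimes_RS)^*$ is reflexive. It is free if and only if $(M\otimes_RS)^{**}$ is free. If $M$ is the quotient of $R^n$ by one vector $(f_1,\dots,f_n)$, then $\Hom_R(M,S)$ is the module of relations on $f_1,\dots,f_n$ over $S$.

\begin{lemma}\label{persist}
Let $S\subseteq S'$ be covers of $R$. The map $\Hom_R(M,S)\otimes_SS'\to\Hom_R(M,S')$ is an isomorphism on the punctured spectrum of $S'$. If $\Hom_R(M,S)$ is free, it is an isomorphism.
\end{lemma}

\begin{proof}[{\bf Proof}]
A height one prime $Q'$ of $S'$ contracts to a height one prime $Q$ of $S$. Since $S_Q$ is a discrete valuation ring, $S_Q\to S'_{Q'}$ is flat. This gives the first statement. In the second, both modules are reflexive over the normal ring $S'$.
\end{proof}

\begin{lemma}\label{colon}
Let $S$ be a surface ring and let $B$ be a balanced big Cohen-Macaulay $S$-algebra, for instance a cover or a directed union of covers. If $N$ is a finitely generated $S$-module of finite projective dimension, then $\Tor_i^S(N,B)=0$ for $i>0$. If $I$ is an ideal, $u\in S$, and $S/(I,u)$ has finite projective dimension, then $IB:_Bu=(I:_Su)B$.
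\end{lemma}

\begin{proof}[{\bf Proof}]
The first statement follows from the acyclicity criterion \cite[Theorem 9.1.6]{BH}. For the second, tensor the exact sequence $0\to S/(I:u)\to S/I\to S/(I,u)\to0$ with $B$.
\end{proof}

\begin{theorem}\label{torsion} \textup{(\cite{Go})} The divisor class group of a surface ring is a torsion group.
\end{theorem}

\begin{theorem}\label{charpfacts} Let $S$ be a two-dimensional complete normal local domain of characteristic $p$ with perfect residue field $k$. Let $U$ be its punctured spectrum and let $F$ be the Frobenius map of $U$.
\begin{itemize}
\item[1.] \textup{(\cite{Ar}, Theorem 3.8; \cite{El})} $S$ is the completed local ring of a $k$-variety at a rational point. Every finitely generated $S$-module that is locally free on $U$ is extended from the henselization of the local ring at that point.
\item[2.] \textup{(\cite{Yo}; see also \cite{LW}, Chapter 15)} There is a parameter ideal $\mathfrak q$ of $S$ such that two maximal Cohen-Macaulay modules $N,N'$ with $N/\mathfrak qN\cong N'/\mathfrak qN'$ are isomorphic.
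\item[3.] \textup{(\cite{LS})} A vector bundle $\mathcal E$ on $U$ with $F^{n*}\mathcal E\cong\mathcal E$ for some $n>0$ becomes trivial on a finite \'etale cover of $U$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{hensel} \textup{(\cite{El}; \cite{GR}, Proposition 5.4.53)} Let $C$ be a ring that is henselian along a nonzerodivisor $\pi$, and let $\widehat C$ be its $\pi$-adic completion. Base change is an equivalence between finite \'etale algebras over $C[1/\pi]$ and over $\widehat C[1/\pi]$.
\end{theorem}

In the next statement $\mathcal B^\circ$ is the ring of power-bounded elements of $\mathcal B$.

\begin{theorem}\label{tilting} \textup{(\cite{Sc}, Sections 5 and 7)} Let $K$ be a perfectoid field of characteristic zero containing compatible $p$-power roots of $p$, and let $t\in K^\flat$ be the element that they define. Let $\mathcal A$ be a perfectoid $K$-algebra. Every finite \'etale $\mathcal A$-algebra $\mathcal B$ is perfectoid, tilting is an equivalence between finite \'etale algebras over $\mathcal A$ and over $\mathcal A^\flat$, and there are natural isomorphisms $\mathcal B^\circ/p\cong\mathcal B^{\flat\circ}/t$.
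\end{theorem}

\section{The main theorem}

We will prove that the union of the $p$-\'etale covers of $R$ agrees modulo $p$ with a similar union in characteristic $p$. To do so we need a Noether normalization that has no ramification in characteristic zero. We obtain one, after passing to a cover, by perturbing a function into a parameter. The use of high $p$-power exponents, which change a function while barely changing its differential, follows Kedlaya \cite{Ke} and Achinger \cite{Ac}.

\begin{proposition}\label{chart}
Let $R$ be a surface ring of mixed characteristic with residue field $k$, and let $W=W(k)$. There are a $p$-\'etale cover $S$ of $R$ and an element $y\in S$ such that $p,y$ is a system of parameters and $S$ is a $p$-\'etale cover of $W[[y]]$.
\end{proposition}

\begin{proof}[{\bf Proof}]
Choose $x$ so that $p,x$ is a system of parameters of $R$. For a cover $S$, let $\Omega_S$ be the finitely generated module of continuous differentials of $S$ over $W$.

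The module $\Omega_S[1/p]$ is invertible over the Dedekind domain $S[1/p]$. Indeed, its rank is positive because $d/dx$ extends to the fraction field of $S$. On the other hand, the residue field at a maximal ideal $Q$ of $S[1/p]$ is finite and separable over $W[1/p]$. So the fiber of $\Omega_S$ at $Q$ is a quotient of the one-dimensional space $Q/Q^2$.

If $S$ is $p$-\'etale over $R$, then $\Omega_R\otimes_RS[1/p]\to\Omega_S[1/p]$ is onto, and therefore is an isomorphism. By Theorem~\ref{torsion}, $\Omega_R[1/p]$ has finite order in the Picard group of $R[1/p]$. It becomes free on the associated cyclic cover, which is \'etale because $R[1/p]$ contains $\mathbb Q$. Replace $R$ by its normalization in a connected component of that cover. We may thus assume that $\Omega_R[1/p]$ is free on an element
$$\omega=\sum_{i=1}^nf_i\,dx_i,\qquad f_i,x_i\in R.$$
Define a derivation $\partial$ by $dg=(\partial g)\omega$. It is defined on $S[1/p]$ for every $p$-\'etale cover $S$. We have $\sum f_i\,\partial x_i=1$, and there is $c\geq0$ with $\partial R\subseteq p^{-c}R$.

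Put $q=p^{2c+2}$ and choose $h_i\in R^+$ with
\begin{equation}\label{roots}
h_i^q+p^{c+1}h_i=f_i.
\end{equation}
The derivative of $H^q+p^{c+1}H-f_i$ is $p^{c+1}(1+p^{c+1}H^{q-1})$, and the second factor is a unit in any module-finite $R$-algebra. Hence the normalization $S$ of $R[h_1,\dots,h_n]$ is a $p$-\'etale cover. Differentiating (\ref{roots}) gives $\partial h_i\in p^{-2c-1}S$. For $g=\sum h_i^qx_i$ we obtain
$$\partial g=\sum_i f_i\,\partial x_i-p^{c+1}\sum_ih_i\,\partial x_i+q\sum_ix_ih_i^{q-1}\partial h_i\in1+pS.$$

Now set $y=pg+x^q$. Then $(p,y)S=(p,x^q)S$, so $S$ is a module-finite extension of $W[[y]]$. Moreover
$$\partial y=p\,\partial g+qx^{q-1}\partial x\in p(1+pS).$$
Thus $dy$ generates $\Omega_S[1/p]$, and $S[1/p]$ is unramified over the Dedekind domain $W[[y]][1/p]$. It is also torsion-free, so it is \'etale.
\end{proof}

The next lemma is the periodicity argument of \cite{LS} and \cite{Br2}. Part 2 of Theorem~\ref{charpfacts} takes the place of the boundedness of semistable bundles.

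\begin{lemma}\label{period}
Let $S$ be a surface ring of characteristic $p$ and let $M$ be a finitely generated $S$-module. For some $q$ there is a cover $S'$ of $S^{1/q}$, \'etale over the punctured spectrum of $S^{1/q}$, such that $\Hom_S(M,S')$ is free.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\mathcal E$ be the bundle on the punctured spectrum $U$ defined by $M^*$, and let $r$ be its rank. We claim that $F^{a*}\mathcal E\cong F^{b*}\mathcal E$ for some $a<b$.

Suppose first that the residue field $k$ is finite. Each $N_e=\Gamma(U,F^{e*}\mathcal E)$ is reflexive of rank $r$, hence maximal Cohen-Macaulay. For $\mathfrak q$ as in Theorem~\ref{charpfacts}, the module $N_e/\mathfrak qN_e$ has length $r\,\ell(S/\mathfrak q)$. The finite ring $S/\mathfrak q$ has only finitely many modules of that length up to isomorphism. So two of the $N_e$ are isomorphic.

In general, part 1 of Theorem~\ref{charpfacts} shows that $S$ and $M^*$ arise by completion from a pointed $k$-variety and a coherent sheaf on it. These data descend to a finite subfield $k_0$. Thus $M^*$ is extended from a complete local ring $S_0$ with residue field $k_0$, along a flat local map whose closed fiber is a field. By faithful flatness $S_0$ is a surface ring and $\mathcal E$ is pulled back from a bundle on its punctured spectrum. The claim for $S_0$ gives the claim for $S$.

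By part 3 of Theorem~\ref{charpfacts}, $F^{a*}\mathcal E$ is trivial on a connected finite \'etale cover of $U$. Identify $F^a$ with the map given by $S\subseteq S^{1/q}$, where $q=p^a$, and let $S'$ be the normalization of $S^{1/q}$ in this cover. By Lemma~\ref{persist}, the reflexive module $\Hom_S(M,S')$ defines a trivial bundle on the punctured spectrum of $S'$. Hence it is free.
\end{proof}

\begin{proposition}\label{tower}
Let $k$ be algebraic over $\F_p$, let $D=W(k)[[y]]$, and let $T$ be the union of the $p$-\'etale covers of $D$. Then $T/pT$ is a coherent ring, and the residue field $\kappa$ of the local ring $T$ has flat dimension at most two over $T$.
\end{proposition}

\begin{proof}[{\bf Proof}]
Let $D'=k[[t,y]]$, and let $T'$ be the directed union of the $t$-\'etale covers of all the rings $D'^{1/q}$. The ring $T'$ is perfect.

We first show that $T'$ is coherent. Given $f_1,\dots,f_n\in T'$, choose a member $S$ of the union that contains them. By Lemma~\ref{period}, their module of relations is free over a larger member $S'$. By Lemma~\ref{persist}, a basis of it remains a basis over every member containing $S'$, and hence over $T'$. So $T'$ is coherent, and so is $T'/tT'$.

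Next we construct an isomorphism $T/pT\cong T'/tT'$. Choose compatible $p^n$-th roots $\pi_n$ of $p$ and $1+y_n$ of $1+y$. The regular rings $D_n=W(k)[\pi_n][[y_n]]$ are $p$-\'etale covers of $D$. Put $D_\infty=\bigcup D_n$ and $D'_\infty=\bigcup D'^{1/q}$. Since $y_{n+1}^p\equiv y_n$ modulo $p$, there is an isomorphism
\begin{equation}\label{base}
D_\infty/p\cong D'_\infty/t,\qquad \pi_n\mapsto t^{1/p^n},\quad y_n\mapsto y^{1/p^n}.
\end{equation}
Let $\mathcal A=\widehat{D_\infty}[1/p]$ and $\mathcal A'=\widehat{D'_\infty}[1/t]$, using the $p$-adic and $t$-adic completions.

Let $B$ be a finite \'etale $D_\infty[1/p]$-algebra, let $\overline B$ be the integral closure of $D_\infty$ in $B$, and put $\mathcal B=B\otimes_{D_\infty[1/p]}\mathcal A$. We claim that $B\cap\mathcal B^\circ=\overline B$. Integral elements are power-bounded. For the converse, write $B$ as a direct summand of $D_\infty[1/p]^m$ and set $L=B\cap D_\infty^m$. Then $L$ lies in a finitely generated $D_\infty$-submodule of $B$, so a power of $p$ carries $L$ into $\overline B$. If $b\in B$ is power-bounded in $\mathcal B$, there is therefore an $N$ with $p^Nb^j\in\overline B$ for all $j$. In each factor of $B$, the element $b$ lies in a finite extension of the fraction field of $D$. The normalization of $D$ in that field is Noetherian and contains every $p^Nb^j$. So $b$ is integral, which proves the claim. Since $B$ is dense in $\mathcal B$ and $p\mathcal B^\circ$ is open, we get
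\begin{equation}\label{dense}
\overline B/p\cong\mathcal B^\circ/p.
\end{equation}
The same argument applies over $D'_\infty$, with $t$ in place of $p$.

The case $B=D_\infty[1/p]$ shows that $\mathcal A^\circ=\widehat{D_\infty}$. By (\ref{base}), $\mathcal A$ is a perfectoid algebra over the completion of $\bigcup_nW(k)[\pi_n][1/p]$, and its tilt is $\mathcal A'$. The rings $D_\infty$ and $D'_\infty$ are directed unions of complete local rings, so they are henselian along $p$ and $t$. Theorems~\ref{hensel} and~\ref{tilting} now give an equivalence $B\mapsto B'$ between finite \'etale algebras over $D_\infty[1/p]$ and over $D'_\infty[1/t]$. By (\ref{dense}) there are natural isomorphisms $\overline B/p\cong\overline{B'}/t$ extending (\ref{base}).

The rings $T[1/p]$ and $T'[1/t]$ are the universal covers of $D_\infty[1/p]$ and $D'_\infty[1/t]$. That is, each is the direct limit of the connected finite \'etale algebras inside an algebraic closure. An equivalence carries one of these direct systems to a system whose limit is isomorphic to that of the other. Taking integral closures gives $T/pT\cong T'/tT'$, compatibly with (\ref{base}). In particular $T/pT$ is coherent.

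Finally, the ideal of $T'$ generated by all $t^{1/p^n}$ and $y^{1/p^n}$ has a perfect quotient. So it is a radical ideal, and hence it is the maximal ideal. It follows that $\kappa=\varinjlim T/(\pi_n,y_n)T$. Each pair $\pi_n,y_n$ is a regular sequence on every cover of $D_n$, hence on $T$. Thus $\kappa$ is a direct limit of modules of projective dimension two.
\end{proof}

We say that a module is \emph{of type $FP_n$} if it has a free resolution that is finitely generated in degrees at most $n$. We allow $n=\infty$. The following lemma passes from $p$ to its powers.

\begin{lemma}\label{fp}
Let $T$ be a ring in which $p$ is a nonzerodivisor, and suppose that $T/pT$ is coherent. Then every finitely presented $T$-module $N$ killed by some $p^c$ is of type $FP_\infty$.
\end{lemma}

\begin{proof}[{\bf Proof}]
If $c=1$, there is an exact sequence $0\to N'\to(T/pT)^a\to N\to0$ with $N'$ finitely presented over $T/pT$. The middle term is of type $FP_\infty$ over $T$. So if all finitely presented $T/pT$-modules are of type $FP_n$ over $T$, they are all of type $FP_{n+1}$. This settles the case $c=1$.

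In general, $N/pN$ is of type $FP_\infty$ and $N$ is finitely presented, so $pN$ is finitely presented. By induction on $c$ it is of type $FP_\infty$. Hence so is the extension $N$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a surface ring of mixed characteristic and let $M$ be a finitely generated $R$-module. Then $(M\otimes_RS)^{**}$ is free for some $p$-\'etale cover $S$ of $R$.
\end{theorem}

\begin{proof}[{\bf Proof}]
By Proposition~\ref{chart} we may assume that $R$ is a $p$-\'etale cover of a ring $W(k)[[y]]$. The ring $T$ of Proposition~\ref{tower} is then the union of the $p$-\'etale covers of $R$.

We must make $\Hom_R(M,S)$ free, so we may assume that $M$ is torsion-free. Then $M[1/p]$ is projective over the Dedekind domain $R[1/p]$. Summands of finite free modules over a local ring are free. After adding a torsion-free summand to $M$, we may therefore assume that $M[1/p]$ has a basis $e_1,\dots,e_r$ contained in $M$.

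Let $m_1,\dots,m_n$ generate $M$. For some $c$ we can write $p^cm_j=\sum_i\lambda_{ji}e_i$ with a matrix $\Lambda=(\lambda_{ji})$ over $R$. Evaluating on the $e_i$ and the $m_j$ identifies $\Hom_R(M,T)$ with
$$\{(v,w)\in T^r\oplus T^n:\ \Lambda v=p^cw\}.$$
So there is an exact sequence
$$0\longrightarrow\Hom_R(M,T)\longrightarrow T^{r+n}\longrightarrow T^n\longrightarrow N\longrightarrow0$$
with $p^cN=0$. By Proposition~\ref{tower} and Lemma~\ref{fp}, $N$ is of type $FP_\infty$, so $\Hom_R(M,T)$ is finitely presented. Also
$$\Tor_1^T(\Hom_R(M,T),\kappa)\cong\Tor_3^T(N,\kappa)=0.$$
Since $T$ is local, $\Hom_R(M,T)$ is free, necessarily of rank $r$.

Let $\varphi_1,\dots,\varphi_r$ be a basis. These maps take values in some $p$-\'etale cover $S$, with fraction field $L$. They form an $L$-basis of $\Hom_R(M,L)$. The coordinates of any $\varphi\in\Hom_R(M,S)$ thus lie in $T\cap L=S$. Hence the $\varphi_i$ are a basis of $\Hom_R(M,S)$.
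\end{proof}

\begin{corollary}\label{fpd}
Let $R$ be a surface ring of mixed characteristic and let $I$ be an ideal of $R$. Then $S/IS$ has finite projective dimension over $S$ for all sufficiently large $p$-\'etale covers $S$.
\end{corollary}

\begin{proof}[{\bf Proof}]
By Theorem~\ref{main}, the module of relations on a generating set of $I$ is free over some $p$-\'etale cover. By Lemma~\ref{persist} it is free over every larger one.
\end{proof}

\begin{remark}
Suppose that $u\in R$ lies in $IB$, where $B$ is $R^+$ or any balanced big Cohen-Macaulay $R^+$-algebra. Then $u\in IS$ for some $p$-\'etale cover $S$. Indeed, choose $S$ so that $S/(I,u)S$ has finite projective dimension. Lemma~\ref{colon} gives $(IS:_Su)B=B$, so $IS:_Su$ is the unit ideal.
\end{remark}

\section{A rationality theorem for perfectoid invariants}

We recall the definitions from \cite{CLMST}. Let $(R,\m,k)$ be a surface ring of mixed characteristic and fix a system of parameters $p,x$. Put $A=W(k)[[x]]$, and let $A_\infty$ be the $p$-adic completion of $A[p^{1/p^\infty},x^{1/p^\infty}]$. Let $R_{\perfd}$ be the perfectoidization \cite{BS} of $R\otimes_AA_\infty$.

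Call an $A_\infty$-module \emph{torsion} if each element is killed by a power of $(p,x)$. Faltings' normalized length $\lambda$ is defined on torsion modules. It is additive on short exact sequences, its value on a directed union is the supremum of the values, and $\lambda(A_\infty/(p^a,x^b))=ab$ for nonnegative $a,b\in\mathbb Z[1/p]$. For an $\m$-primary ideal $J$ one sets
$$e_{\perfd}(J)=\lambda(R_{\perfd}/JR_{\perfd}),\qquad s_{\perfd}(R)=\lambda(R_{\perfd}/I_\infty).$$
Here $I_\infty$ consists of the elements $z$ for which the $R$-linear map $R\to R_{\perfd}$, $1\mapsto z$, does not split. For a cover of $R$ we use the same element $x$, together with the Witt ring of the residue field of that cover.

\begin{theorem}\label{known} \textup{(\cite{CLMST})} With this notation, the following hold.
\begin{itemize}
\item[1.] If $\mathfrak q$ is a parameter ideal, then $e_{\perfd}(\mathfrak q)$ is the Hilbert-Samuel multiplicity of $\mathfrak q$, which here is $\ell(R/\mathfrak q)$.
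\item[2.] If $S$ is a $p$-\'etale cover with residue field $k'$, then
$$[k':k]\,e_{\perfd}(JS)=[S:R]\,e_{\perfd}(J).$$
\end{itemize}
\end{theorem}

We extend part 1 to all $\m$-primary ideals of finite projective dimension. The first step rests on the principle, used in \cite{CLMST}, that almost zero modules have normalized length zero.

\begin{lemma}\label{tor}
If $N$ is an $R$-module of finite length and finite projective dimension, then $\lambda(\Tor_1^R(N,R_{\perfd}))=0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $P=R_{\perfd}$. The tilt $C$ of $A_\infty$ is the $t$-adic completion of the perfection of $k[[t,x]]$, and $A_\infty/p=C/t$.

Let $0\neq f\in C$. We first check that a torsion module $X$ killed by every $(f^{1/q})^\sharp$ has $\lambda(X)=0$. By the properties of $\lambda$ we may assume that $X$ is cyclic and killed by $(p,x)$. It is then a quotient of $C/(t,x,f^{1/q})$. Write $f=t^af_1$, where $f_1$ is congruent to a unit times $x^b$ modulo a positive power of $t$. Filtering by small powers of $t$ gives $\lambda(C/(t,f_1^{1/q}))\leq b/q$. Hence $\lambda(X)\leq(a+b)/q$ for all large $q$, as required.

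Choose $0\neq g\in pA$ such that $R[1/g]$ is \'etale over $A[1/g]$. The map $A_\infty\to(A_\infty/g)_{\perfd}$ is onto \cite[Theorem 7.4]{BS}. Let $\mathfrak g$ be its kernel. Since this map is not an isomorphism, its tilt kills some $f\neq0$, and then every $(f^{1/q})^\sharp$ lies in $\mathfrak g$. By almost purity \cite[Theorem 10.9]{BS}, $P/p^n$ is $\mathfrak g$-almost flat over $A_\infty/p^n$. So the kernel of $x^n$ on $P/p^n$ has normalized length zero. Also, the $p$-power torsion of the perfectoid ring $P$ is killed by every $p^{1/q}$. Thus the Koszul homology modules $H_i(p^n,x^n;P)$ have normalized length zero for $i>0$. Taking direct limits, so do $H^0_\m(P)$ and $H^1_\m(P)$.

Let $G$ be a finite free resolution of $N$ of length at most two. The homology of $G\otimes P$ is torsion, so $G\otimes P\simeq G\otimes R\Gamma_\m(P)$. Therefore $H_1(G\otimes P)$ is filtered by subquotients of $G_1\otimes H^0_\m(P)$, $G_2\otimes H^1_\m(P)$ and $G_3\otimes H^2_\m(P)=0$. The lemma follows.
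\end{proof}

The proof of the next result is the classical reduction of a perfect ideal of height two by double linkage.

\begin{proposition}\label{perfect}
If $I$ is an $\m$-primary ideal of $R$ of finite projective dimension, then $e_{\perfd}(I)=\ell(R/I)$.
\end{proposition}

\begin{proof}[{\bf Proof}]
For $N$ of finite length and finite projective dimension, put $\theta(N)=\lambda(N\otimes R_{\perfd})-\ell(N)$. This is finite because $N$ is a quotient of some $(R/\mathfrak q)^a$ with $\mathfrak q$ a parameter ideal. By Lemma~\ref{tor}, $\theta$ is additive on short exact sequences of such modules. By Theorem~\ref{known}, $\theta(R/\mathfrak q)=0$ for every parameter ideal $\mathfrak q$.

We show that $\theta(R/I)=0$ by induction on the minimal number $n$ of generators of $I$. We may assume $n\geq3$. Choose minimal generators $f_1,\dots,f_n$ such that $f_1,f_2$ is a system of parameters. Delete the first two rows of the $n\times(n-1)$ Hilbert-Burch matrix. This leaves an $r\times(r+1)$ matrix $\Psi$ with entries in $\m$, where $r=n-2$, and its cokernel is $I/(f_1,f_2)$.

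This cokernel has finite length, so the maximal minors of $\Psi$ generate an $\m$-primary ideal. By prime avoidance and column operations we may write $\Psi=(c_1,c_2,\Theta)$, where $\Delta_1=\det(c_1,\Theta)$ and $\Delta_2=\det(c_2,\Theta)$ form a system of parameters. Let $I'$ be the ideal of maximal minors of the $r\times(r-1)$ matrix $\Theta$, with $I'=R$ if $r=1$. It contains $\Delta_1$ and $\Delta_2$. By the Hilbert-Burch theorem, $v\mapsto\det(v,\Theta)$ identifies the cokernel of $\Theta$ with $I'$, and $I'$ has finite projective dimension. Hence
$$I/(f_1,f_2)\cong I'/(\Delta_1,\Delta_2).$$
Additivity gives $\theta(R/I)=\theta(R/I')$. Since $I'$ is the unit ideal or is $\m$-primary with at most $n-2$ generators, the right side is zero.
\end{proof}

\begin{theorem}\label{rational}
Let $(R,\m)$ be a surface ring of mixed characteristic and let $J$ be an $\m$-primary ideal. For every $p$-\'etale cover $S$ in which $JS$ has finite projective dimension,
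\begin{equation}\label{formula}
e_{\perfd}(J)=\frac{\ell_R(S/JS)}{[S:R]}.
\end{equation}
Both $e_{\perfd}(J)$ and $s_{\perfd}(R)$ are rational numbers.
\end{theorem}

\begin{proof}[{\bf Proof}]
Proposition~\ref{perfect}, applied to $S$, gives $e_{\perfd}(JS)=\ell_S(S/JS)$. Part 2 of Theorem~\ref{known} then gives (\ref{formula}). Such covers exist by Corollary~\ref{fpd}, so $e_{\perfd}(J)$ is rational.

We turn to the signature. Let $E$ be the injective hull of the residue field of $R$, with socle generator $\eta$. Since $R$ is approximately Gorenstein \cite{Ho}, $E$ is an increasing union of cyclic modules $R/J_n$. Let $u_n\in R$ represent $\eta$ in $R/J_n$, and put $J_n'=(J_n,u_n)$. After discarding initial terms, all $J_n'$ are proper ideals.

Write $P=R_{\perfd}$. By Matlis duality, $I_\infty$ is the annihilator in $P$ of $\eta\otimes1\in E\otimes P$. It is therefore the increasing union of the ideals $J_nP:_Pu_n$. Since $P/(J_nP:u_n)\cong J_n'P/J_nP$, we obtain
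$$s_{\perfd}(R)=\lim_{n\to\infty}\delta_n,\qquad\text{where}\quad\delta_n=e_{\perfd}(J_n)-e_{\perfd}(J_n').$$
Each $\delta_n$ is rational, so it suffices to show that the sequence is eventually constant.

Let $T$ be the union of the $p$-\'etale covers of $R$. The ideals $\mathfrak c_n=J_nT:_Tu_n$ increase, and their union $\mathfrak c$ is the annihilator of $\eta\otimes1\in E\otimes T$. We claim that $\mathfrak c$ is finitely generated.

Let $\omega_R$ be the canonical module, so that $E\cong H^2_\m(\omega_R)$. By Theorem~\ref{main} there is a $p$-\'etale cover $S_0$ with $(\omega_R\otimes S_0)^{**}\cong S_0$. As $\omega_R$ is invertible on the punctured spectrum, the resulting map $\omega_R\otimes S_0\to S_0$ has kernel and cokernel of finite length. Hence $E\otimes S_0\cong H^2_\m(S_0)$ and $E\otimes T\cong H^2_\m(T)$. The element $\eta\otimes1$ is the image of a class $v+(a,b)S_0$, for some $v\in S_0$ and some system of parameters $a,b$. The map $T/(a,b)T\to H^2_\m(T)$ is injective, since $T$ is a union of Cohen-Macaulay rings. Thus $\mathfrak c=(a,b)T:_Tv$. Apply Corollary~\ref{fpd} to the ideal $(a,b,v)$ of $S_0$. For a large cover $S$, Lemma~\ref{colon} gives $\mathfrak c=((a,b)S:_Sv)T$, which proves the claim.

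It follows that there is an $m$ with $\mathfrak c_n=\mathfrak c_m$ for all $n\geq m$. Fix $n\geq m$. Choose a $p$-\'etale cover $S$ in which $J_n$, $J_n'$, $J_m$ and $J_m'$ all have finite projective dimension. By Lemma~\ref{colon}, the ideals $J_nS:u_n$ and $J_mS:u_m$ have the same extension to $T$. They are finitely generated, so they have the same extension to some $p$-\'etale cover $S'\supseteq S$. By Lemma~\ref{colon} again, $J_nS':u_n=J_mS':u_m$, and the four ideals still have finite projective dimension in $S'$. Formula (\ref{formula}) now gives
$$\delta_n=\frac{\ell_R\big(S'/(J_nS':u_n)\big)}{[S':R]}=\frac{\ell_R\big(S'/(J_mS':u_m)\big)}{[S':R]}=\delta_m.$$
Therefore $s_{\perfd}(R)=\delta_m$ is rational.
\end{proof}

\begin{remark}
The hypothesis on the residue field enters through Theorem~\ref{torsion} and Lemma~\ref{period}. The conclusion of Theorem~\ref{main} forces the class group to be torsion: if a divisor class becomes trivial on a cover $S$, taking norms shows that it is killed by $[S:R]$.
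\end{remark}

\begin{question}
Our proof gives no explicit bound on $[S:R]$, and hence none on the denominator of $e_{\perfd}(J)$. If the residue field of $R$ is finite, can these denominators be bounded in terms of $R$ and the number of generators of $J$?
\end{question}

\begin{thebibliography}{CLMST}

\bibitem[Ac]{Ac} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017), 453--499.

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[Br1]{Br1} H. Brenner, \emph{The rationality of the Hilbert-Kunz multiplicity in graded dimension two}, Math. Ann. \textbf{334} (2006), 91--110.

\bibitem[Br2]{Br2} H. Brenner, \emph{Tight closure and plus closure in dimension two}, Amer. J. Math. \textbf{128} (2006), 531--539.

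\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CLMST]{CLMST} H. Cai, S. Lee, L. Ma, K. Schwede and K. Tucker, \emph{Perfectoid signature, perfectoid Hilbert-Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

\bibitem[DW]{DW} C. Deninger and A. Werner, \emph{Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 553--597.

\bibitem[El]{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

\bibitem[GR]{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. \textbf{1800}, Springer, 2003.

\bibitem[G\"o]{Go} H. G\"ohner, \emph{Semifactoriality and Muhly's condition (N) in two dimensional local rings}, J. Algebra \textbf{34} (1975), 403--429.

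\bibitem[Ho]{Ho} M. Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. \textbf{231} (1977), 463--488.

\bibitem[Ke]{Ke} K. S. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem[LS]{LS} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem[LW]{LW} G. J. Leuschke and R. Wiegand, \emph{Cohen-Macaulay representations}, Math. Surveys Monogr. \textbf{181}, Amer. Math. Soc., 2012.

\bibitem[Mo]{Mo} P. Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Sc]{Sc} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Tr]{Tr} V. Trivedi, \emph{Semistability and Hilbert-Kunz multiplicities for curves}, J. Algebra \textbf{284} (2005), 627--644.

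\bibitem[Yo]{Yo} Y. Yoshino, \emph{Brauer-Thrall type theorem for maximal Cohen-Macaulay modules}, J. Math. Soc. Japan \textbf{39} (1987), 719--739.

\end{thebibliography}

\end{document}
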